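\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Induced Matchings in Several Parameters:\\ The Growth of the Stability Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

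\begin{document}
\maketitle

\begin{abstract}
The induced matching theorem of Bauer and Lesnick turns a morphism of one-parameter persistence modules with small kernel or cokernel into a morphism of barcodes with equally small kernel or cokernel. We extend the theorem to rectangle-decomposable modules in $n$ parameters, at the cost of a factor linear in $n$. We then show that over every field of positive characteristic this order of growth is optimal: no factor below $n/4$ is possible, either in our theorem or in Bjerkevik's algebraic stability theorem for rectangles. In characteristic zero we prove the lower bound $\sqrt n/4$. As a consequence, over every field, the ratio of the bottleneck distance to the interleaving distance is unbounded on two-parameter modules whose barcodes consist of convex upsets. This disproves a conjecture of Botnan and Lesnick and three conjectures of Bjerkevik.
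\end{abstract}

\section{Introduction}

The algebraic stability theorem is what makes barcodes usable as summaries of noisy data: it says that $\delta$-interleaved persistence modules have barcodes that can be matched with error at most $\delta$. It goes back to Cohen-Steiner et al.\ \cite{CEH} and, in its algebraic form, to Chazal et al.\ \cite{CCGGO}. Bauer and Lesnick \cite{BL15} derived it from a statement about a single morphism, the \emph{induced matching theorem}. In the categorical form given in \cite{BL16}, this says that a morphism $f$ of pointwise finite dimensional (p.f.d.)\ modules over $\R$ induces a morphism of barcodes whose kernel is $\delta$-trivial if that of $f$ is, and likewise for the cokernel. There are now versions for non-uniform shifts \cite{HKLM}, for $p$-norms \cite{ST,AGRS}, and for circle-valued persistence \cite{BP}. Botnan and Lesnick \cite{BoL} proved versions for free and for block-decomposable two-parameter modules.

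It is noted in \cite{BL16} that the category of barcodes also makes sense over $\R^n$, which raises the question of how much of the theory survives there. For arbitrary interval-decomposable modules, stability fails \cite{BoL}. For rectangle-decomposable modules, Bjerkevik \cite{Bj21} proved that a $\delta$-interleaving yields a $(2n-1)\delta$-matching, and gave an example with $n=2$ in which the factor $3$ is needed. To our knowledge, no example requiring a larger factor was known for any $n$, for rectangles, convex intervals, or upsets. Botnan and Lesnick \cite{BoL} conjectured that a factor depending only on $n$ suffices for all convex intervals. Bjerkevik \cite{Bj23} conjectured that a constant factor suffices for upsets. This is a special case of his conjecture on the stability of decompositions, which the survey \cite{BBS} counts among the main open questions in persistence. Recent positive results replace the bottleneck distance by the Hausdorff distance \cite{ANSZ}, or the interleaving distance by its intrinsic version \cite{AN}.

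In this paper we prove an induced matching theorem for rectangles in any number of parameters, and we determine the order of growth of its constant in positive characteristic. The examples that give the lower bound also disprove the conjectures above.

\subsection{The induced matching theorem in $n$ parameters}

\paragraph{Overlap matchings}
Fix a field $K$. An \emph{$n$-parameter module} is a functor from the poset $\R^n$ to finite dimensional $K$-vector spaces; thus all our modules are p.f.d. For $t\in\R^n$ and $\delta\in\R$ we write $t+\delta$ for $t+\delta\one$, where $\one=(1,\dots,1)$. A module $M$ is \emph{$\delta$-trivial} if every map $M_t\to M_{t+\delta}$ is zero. A subset of $\R^n$ is \emph{$\delta$-trivial} if there is no $t$ for which it contains both $t$ and $t+\delta$.

A \emph{rectangle} is a product $I=I_1\times\dots\times I_n$ of non-empty real intervals, of any type. A module is \emph{rectangle-decomposable} if it is a direct sum of interval modules $K^I$ supported on rectangles. These rectangles form its \emph{barcode} $\B(M)$, which may be infinite. The following definition is that of \cite{BL16} when $n=1$.

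\begin{definition}[Overlap matchings]
A rectangle $I$ \emph{overlaps $J$ above} if $I\cap J\neq\emptyset$, every point of $J$ is $\le$ some point of $I$, and every point of $I$ is $\ge$ some point of $J$. An \emph{overlap matching} $\sigma\colon\mathcal C\to\mathcal D$ of barcodes is a partial bijection such that $I$ overlaps $J$ above for all $(I,J)\in\sigma$. Its \emph{kernel} consists of the unmatched rectangles of $\mathcal C$ and the non-empty sets $I\setminus J$ with $(I,J)\in\sigma$. Its \emph{cokernel} consists of the unmatched rectangles of $\mathcal D$ and the non-empty sets $J\setminus I$. Either is called $\delta$-trivial if all its members are.
\end{definition}

\begin{theorem}[Induced matching theorem for rectangles]\label{thm:IMT}
Let $f\colon M\to N$ be a morphism of rectangle-decomposable $n$-parameter modules, and let $\delta\ge0$.
\begin{enumerate}[(i)]
\item If $f$ has $\delta$-trivial kernel, then some overlap matching $\B(M)\to\B(N)$ has $n\delta$-trivial kernel.
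\item If $f$ has $\delta$-trivial cokernel, then some overlap matching $\B(M)\to\B(N)$ has $n\delta$-trivial cokernel.
\item If $f$ has $\delta$-trivial kernel and cokernel, then some overlap matching $\B(M)\to\B(N)$ has $(2n-1)\delta$-trivial kernel and cokernel.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=1$ all three factors equal $1$, as in \cite{BL16}. The matching there is built canonically from the barcode of the image of $f$. For $n\ge2$ the image need not have a barcode, and our matchings involve choices and depend on $\delta$. In contrast to \cite{Bj21}, we do not assume an interleaving, and we obtain a morphism of barcodes in the direction of $f$.
\end{remark}

\subsection{Optimality, and consequences for algebraic stability}

Our main result is that the dependence on $n$ cannot be avoided. Recall that the morphisms of a $1$-interleaving have $2$-trivial kernels and cokernels. Interleavings and $c$-matchings are defined in Section~\ref{sec:barcodes}. Put
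\[
\kappa_n=\begin{cases} n/4&\text{if }\operatorname{char}K>0,\\ \sqrt n/4&\text{if }\operatorname{char}K=0.\end{cases}
\]

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n\ge2$ and $0<c<\kappa_n$. There are rectangle-decomposable $n$-parameter modules $M$ and $N$ with finite barcodes, and a $1$-interleaving $f\colon M\to N(1)$, $g\colon N\to M(1)$, such that
\begin{enumerate}[(i)]
\item no overlap matching $\B(M)\to\B(N(1))$ has $2c$-trivial kernel,
\item no overlap matching $\B(N)\to\B(M(1))$ has $2c$-trivial cokernel, and
\item there is no $c$-matching between $\B(M)$ and $\B(N)$.
\end{enumerate}
\end{theorem}

Thus in positive characteristic the best factor lies between $n/4$ and $n$ in parts (i) and (ii) of Theorem~\ref{thm:IMT}. It lies between $n/4$ and $2n-1$ in part (iii) and in Bjerkevik's theorem \cite[Theorem 4.3]{Bj21}. The examples can be moved into the plane by changing the shape of the intervals.

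\begin{theorem}[Instability for convex upsets]\label{thm:upsets}
For every field $K$ and every $c>0$, there are $1$-interleaved two-parameter modules $M$ and $N$, each a finite direct sum of interval modules supported on convex upsets of $\R^2$, such that there is no $c$-matching between $\B(M)$ and $\B(N)$.
\end{theorem}

Here ``convex'' has its usual geometric meaning. Taking products with $\R^{n-2}$ gives the same statement for each $n\ge2$. So the conjecture of Botnan and Lesnick is false for all $n\ge2$, and so is \cite[Conjecture 6.5]{Bj23}. Bjerkevik shows that the latter is equivalent to his Conjecture 6.10 on constrained invertibility of matrices, and to a special case of his Conjecture 6.1 on common refinements. These two are therefore false as well.

\subsection{Constructing interleavings from chain complexes}

The examples come from chain complexes with basis vectors located in $\R^n$. We ask for a complex of non-zero Euler characteristic whose identity map is homotopic to a sum $\varphi_1+\dots+\varphi_n$, where $\varphi_i$ lowers the $i$th coordinate a long way and raises no coordinate by more than $1$. Its tensor product with a Koszul complex has a contraction that raises coordinates only slightly, so the even and odd parts of the product are interleaved. Inside the product, the original complex lies far from everything else, and its Euler characteristic obstructs a matching. In characteristic $p$ we obtain such complexes from an identity for elementary symmetric polynomials and a lemma of Haboush. Over an arbitrary field we obtain weaker ones by iterating an explicit example with six generators.

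\subsection{Organization of the paper}

Section~\ref{sec:barcodes} collects the facts about rectangles that we need. Section~\ref{sec:IMT} proves Theorem~\ref{thm:IMT}. In Section~\ref{sec:interleavings} we define the complexes just described and deduce Theorems~\ref{thm:lower} and~\ref{thm:upsets} from their existence. Section~\ref{sec:construction} constructs them, and Section~\ref{sec:discussion} lists what remains open.

\section{Barcodes of rectangles}\label{sec:barcodes}

\subsection{Interleavings and matchings}

For a rectangle or a non-empty upset $I\subseteq\R^n$, the module $K^I$ is $K$ on $I$ and zero elsewhere, with identity maps inside $I$. Shifts are defined by $M(\delta)_t=M_{t+\delta}$ and $I(\delta)=I-\delta$. A \emph{$\delta$-interleaving} is a pair of morphisms $f\colon M\to N(\delta)$ and $g\colon N\to M(\delta)$ such that $g(\delta)f$ and $f(\delta)g$ are given by the internal maps of $M$ and $N$. A \emph{$\delta$-matching} of barcodes is a partial bijection such that every unmatched interval is $2\delta$-trivial, and $K^I$ and $K^J$ are $\delta$-interleaved for every matched pair $(I,J)$. The infima of the admissible $\delta$ are the \emph{interleaving distance} and the \emph{bottleneck distance}.

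\subsection{Endpoints as cuts}

To treat open, closed and infinite endpoints together, we use \emph{cuts}, that is, downsets of $\R$. Cuts are totally ordered by inclusion and can be translated by real numbers. A rectangle $I$ has $n$ \emph{lower cuts} and $n$ \emph{upper cuts},
\[
a_i(I)=\{t\in\R\mid t<s\text{ for all }s\in I_i\},\qquad b_i(I)=a_i(I)\cup I_i .
\]
We write $\gamma$ for any one of the $2n$ functions $a_i,b_i$.

\begin{lemma}\label{lem:rect}
Let $I$ and $J$ be rectangles and let $\delta\ge0$.
\begin{enumerate}[(i)]
\item $I$ overlaps $J$ above if and only if $I\cap J\ne\emptyset$ and $\gamma(J)\le\gamma(I)$ for all $\gamma$.
\item $I$ is not $\delta$-trivial if and only if $a_i(I)+\delta<b_i(I)$ for all $i$.
\item Suppose that $I$ overlaps $J$ above. If $a_i(I)\le a_i(J)+\delta$ for all $i$, then $t,t+\delta\in J$ implies $t+\delta\in I$, so $J\setminus I$ is $\delta$-trivial. If $b_i(I)\le b_i(J)+\delta$ for all $i$, then $t,t+\delta\in I$ implies $t\in J$, so $I\setminus J$ is $\delta$-trivial.
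\item There is a non-zero morphism $K^I\to K^J$ if and only if $I$ overlaps $J$ above. Every morphism acts on $I\cap J$ by a single scalar.
\end{enumerate}
\end{lemma}

Parts (i)--(iii) are read off one coordinate at a time, and (iv) is standard; see \cite[Lemma 4.5]{Bj21}. If $\gamma(J)\le\gamma(I)$ for all $\gamma$, we call the morphism $K^I\to K^J$ that is the identity on $I\cap J$ \emph{standard}. A composite $K^I\to K^J\to K^{I'}$ of standard morphisms is standard, since $I\cap I'\subseteq J$.

By (iv), a morphism $f\colon M\to N$ of modules with fixed rectangle decompositions is described by scalars $f_{JI}$, which we take to be zero unless $I$ overlaps $J$ above. If $x\in M_q$ has coordinates $x_I$ and $q\in J$, then the $J$-coordinate of $f(x)$ is $\sum_I f_{JI}x_I$. Here $x_I=0$ when $q\notin I$.

\section{The induced matching theorem}\label{sec:IMT}

In this section we prove Theorem~\ref{thm:IMT}. The strategy, which is to verify Hall's condition by producing a unitriangular matrix, is due to Bjerkevik \cite{Bj21}. We replace his second interleaving morphism by lifts of generators.

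Let $M^*$ be the module with $M^*_t=(M_{-t})^*$. This duality replaces each rectangle $I$ by $-I$, reverses morphisms and overlap matchings, and exchanges kernels with cokernels. So (i) follows from (ii). Part (iii) for $n=1$ is the theorem of \cite{BL16}. We treat the two remaining cases together, with the following notation:
\[
\begin{array}{llll}
\text{case (ii):}& C=n,& k=1,& \Gamma=\{a_1,\dots,a_n\};\\
\text{case (iii), }n\ge2\text{:}\quad& C=2n-1,\quad& k=2,\quad& \Gamma=\{a_1,\dots,a_n,b_1,\dots,b_n\}.
\end{array}
\]
Call a rectangle \emph{long} if it is not $C\delta$-trivial. Call $I\in\B(M)$ and $J\in\B(N)$ \emph{adjacent} if $I$ overlaps $J$ above and $\gamma(I)\le\gamma(J)+C\delta$ for all $\gamma\in\Gamma$.

\subsection{An acyclic relation on rectangles}

Write $J'\prec J$ if there are real numbers $r_\gamma$ with $\sum_{\gamma\in\Gamma}r_\gamma\le0$ such that
\begin{equation}\label{eq:prec}
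\gamma(J')\le\gamma(J)+r_\gamma\qquad\text{for all }\gamma\in\Gamma,
\end{equation}
with strict inequality for at least one $\gamma$, and for every $\gamma$ with $r_\gamma<0$.

\begin{lemma}\label{lem:acyclic}
The relation $\prec$ has no cycles. In particular, it has no loops.
\end{lemma}

\begin{proof}
A cut is empty, all of $\R$, or a half-line. By \eqref{eq:prec}, each $\gamma\in\Gamma$ has the same one of these three types all along a cycle. If it is not a half-line, then its inequalities are never strict, so its numbers $r_\gamma$ are non-negative and we may discard $\gamma$. Identify $(-\infty,t)$ with $(t,0)$ and $(-\infty,t]$ with $(t,1)$ in the lexicographically ordered group $\R\times\Z$. The sum of the remaining cuts then decreases strictly at each step of the cycle, which is impossible.
\end{proof}

\subsection{Lifting generators}

For $q\in J\in\B(N)$, let $e_J\in N_q$ denote the basis vector belonging to $J$.

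\begin{lemma}\label{lem:lift}
Let $S\subseteq\B(N)$ be a finite set of long rectangles. For each $J\in S$ there are $q\in J$ and $x\in M_q$ with $f(x)=e_J$ such that
\begin{enumerate}[(a)]
\item if $x_I\ne0$, then $\gamma(I)\le\gamma(J)+\delta$ for all $\gamma\in\Gamma$;
\item if $J'\in S$ and $q_i\notin b_i(J')$, then $b_i(J')\le a_i(J)+k\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k\le C$, there is $p\in J$ with $q:=p+k\delta\in J$. This stays true if we decrease $p$ within $J$. If $J'\in S$ and $a_i(J)+k\delta<b_i(J')$, then some $t\notin a_i(J)$ has $t+k\delta\in b_i(J')$, and we replace $p_i$ by $\min(p_i,t)$. After finitely many such steps, (b) holds.

Only finitely many $I\in\B(M)$ contain $q$. If such an $I$ has $a_i(I)>a_i(J)+\delta$, then some $t\notin a_i(J)$ has $t+\delta\in a_i(I)$. So we can choose $p'\le p$ in $J$ such that $p'+\delta$ lies in none of the rectangles $I\ni q$ that violate (a) for a lower cut. As the cokernel of $f$ is $\delta$-trivial, there is $y\in M_{p'+\delta}$ with $f(y)=e_J$. Let $x$ be the image of $y$ in $M_q$. Then $f(x)=e_J$, and (a) holds for the lower cuts.

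In case (iii), suppose that $x_I\ne0$ and $b_i(I)>b_i(J)+\delta$. Choose $s\notin b_i(J)$ with $s+\delta\in b_i(I)$, and let $t$ be the point $p+\delta$ with its $i$th coordinate raised to $s$. Since $t\notin J$, the image of $y$ in $M_t$ lies in the kernel of $f$. Hence the image of $y$ in $M_{t+\delta}$ is zero. But $q\le t+\delta\in I$, so the $I$-coordinate of that image is $x_I$, a contradiction.
\end{proof}

\subsection{Proof of the induced matching theorem}

\begin{lemma}\label{lem:hall}
Let $S\subseteq\B(N)$ be a finite set of long rectangles, and let $W\subseteq\B(M)$ be the set of rectangles adjacent to a member of $S$. Then $W$ is finite and $|W|\ge|S|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rect}(iii), the rectangles adjacent to a given long $J$ have a point in common. Since $M$ is p.f.d., $W$ is finite. For $J\in S$ take $q^J$ and $x^J$ from Lemma~\ref{lem:lift}, and consider the $S\times S$ matrix
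\[
P_{J'J}=\sum_{I\in W}f_{J'I}\,x^J_I .
\]
Its rank is at most $|W|$, so it suffices to show that $P$ is invertible.

Suppose that $f_{J'I}\,x^J_I\ne0$, where $J,J'\in S$ and $I\in\B(M)$. Then $I$ overlaps $J'$ above and
\begin{equation}\label{eq:chain}
\gamma(J')\le\gamma(I)\le\gamma(J)+\delta\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
Thus \eqref{eq:prec} holds with every $r_\gamma=\delta$. We claim that $J'\prec J$ if $I\notin W$ or $q^J\notin J'$.

First let $I\notin W$. As $I$ is not adjacent to $J'$, some $\gamma\in\Gamma$ has $\gamma(J')+C\delta<\gamma(I)$. So we may lower this $r_\gamma$ by $C\delta$, with strict inequality. In case (ii), the sum of the $r_\gamma$ is now zero. In case (iii) it is $\delta$, and we use that $I$ is not adjacent to $J$ either. Since $q^J\in I\cap J$, and in view of \eqref{eq:chain}, this forces $\gamma'(I)<\gamma'(J)$ for some $\gamma'$. Whether or not $\gamma'=\gamma$, we may lower $r_{\gamma'}$ by a further $\delta$, with strict inequality. Hence $J'\prec J$.

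Now let $q=q^J\notin J'$. Since $q\in I$ and $a_i(J')\le a_i(I)$ for all $i$, we have $q_i\notin b_i(J')$ for some $i$. Both $J$ and $J'$ are long, so Lemma~\ref{lem:lift}(b) gives
\[
a_i(J')+C\delta<b_i(J')\le a_i(J)+k\delta<b_i(J)+(k-C)\delta .
\]
We may therefore take $r_{a_i}=(k-C)\delta$, and in case (iii) also $r_{b_i}=(k-C)\delta$, with strict inequalities. The sum of the $r_\gamma$ is then $0$ in case (ii), and $(4-2n)\delta\le0$ in case (iii). This proves the claim.

Suppose that $J'\not\prec J$. If $q^J\notin J'$, then $J'\ne J$, and $P_{J'J}=0$ by the claim. If $q^J\in J'$, the claim lets us extend the sum defining $P_{J'J}$ to all of $\B(M)$, so $P_{J'J}$ is the $J'$-coordinate of $f(x^J)=e_J$. Thus $P$ differs from the identity matrix only at pairs with $J'\prec J$. By Lemma~\ref{lem:acyclic}, $P$ is unitriangular for a suitable ordering of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IMT}]
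Hall's theorem holds for arbitrary families of finite sets \cite{Mirsky}. So by Lemma~\ref{lem:hall}, there is a matching of adjacent pairs that covers all long rectangles of $\B(N)$. Its cokernel is $C\delta$-trivial by Lemma~\ref{lem:rect}(iii). This proves (ii).

In case (iii), adjacency is preserved by duality. Hence there is also a matching of adjacent pairs that covers all long rectangles of $\B(M)$. In any bipartite graph, if one matching covers a given set of vertices on one side and another covers a given set on the other side, then a single matching covers both sets; this is a form of the Cantor--Bernstein theorem \cite{Mirsky}. By Lemma~\ref{lem:rect}(iii), the resulting overlap matching has $C\delta$-trivial kernel and cokernel.
\end{proof}

\section{Interleavings from chain complexes}\label{sec:interleavings}

In this section we reduce Theorems~\ref{thm:lower} and~\ref{thm:upsets} to the existence of certain chain complexes.

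\subsection{Weighted sets and $(n,\ell)$-complexes}

An \emph{$\R^n$-weighted set} is a finite set $Z$ with a \emph{grade} $|z|\in\R^n$ for each $z\in Z$. Let $T$ be a matrix whose rows and columns are indexed by weighted sets. We say that $T$ has \emph{displacement} $v\in\R^n$ if
\[
T_{z'z}\ne0\quad\Longrightarrow\quad |z'|\le|z|+v .
\]
A real number $v$ stands for $v\one$. Displacements add when matrices are multiplied. We write $\one_A$ for the indicator vector of $A\subseteq\{1,\dots,n\}$, and $\one_i$ for $\one_{\{i\}}$.

Let $\A_r$ be the Weyl algebra over $K$, generated by $x_1,\dots,x_r$ and the corresponding partial derivatives. It acts on $K[x_1,\dots,x_r]$, and $\A_0=K$. In positive characteristic we will only need $r=0$.

\begin{definition}\label{def:complex}
Let $\ell>0$. An \emph{$(n,\ell)$-complex} consists of an $\R^n$-weighted set $Z$, a function $\deg\colon Z\to\Z$, and $Z\times Z$ matrices $d$, $h$, $\varphi_1,\dots,\varphi_n$ over some $\A_r$, such that
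\begin{enumerate}[(a)]
\item $d$ has degree $-1$, displacement $0$, and entries in $K[x_1,\dots,x_r]$, and $d^2=0$;
\item $\varphi_i$ has degree $0$ and displacement $\one-\ell\one_i$, and $d\varphi_i=\varphi_id$;
\item $h$ has degree $1$ and displacement $\one$, and $dh+hd=1-\sum_i\varphi_i$;
\item the integer $\chi=\sum_{z\in Z}(-1)^{\deg z}$ is non-zero.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:trace}
If $\ell>1$, then each $\varphi_i$ has zero diagonal. If also $r=0$, taking alternating traces in (c) shows that $\chi=0$ in $K$. This is why we allow differential operators in characteristic zero.
\end{remark}

The following proposition is proved in Section~\ref{sec:construction}.

\begin{proposition}\label{prop:exist}
For $n\ge2$ and $0<c<\kappa_n$, there is an $(n,\ell)$-complex with $\ell>2c$.
\end{proposition}

\subsection{From complexes to invertible matrices}

We now pass to grades $(u,v)\in\R^n\times\R^n$ with $u\ge v$. The \emph{defect} of such a grade is $\max_i(u_i-v_i)$.

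\begin{proposition}\label{prop:matrices}
Suppose that an $(n,\ell)$-complex exists, and let $0<\ell'<\ell$. Then there are $\R^{2n}$-weighted sets $U$ and $U'$, with $u\ge v$ for all grades $(u,v)$, such that
\begin{enumerate}[(i)]
\item some invertible $U'\times U$ matrix over $K$ has displacement $1$, as does its inverse;
\item $U$ has more elements of defect $0$ than $U'$ has elements of defect less than $\ell'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\epsilon>0$ by $\ell'=\ell/(1+3\epsilon)$.

\emph{Step 1: a contractible complex.}
Let $\Lambda$ be the exterior algebra on $n$ generators of degree $1$, with its usual basis indexed by subsets $A\subseteq\{1,\dots,n\}$. Let $\eta_i$ be left multiplication by the $i$th generator, and let $\iota$ be the antiderivation sending each generator to $1$. Then $\iota^2=0$ and $\iota\eta_i+\eta_i\iota=1$. Using the Koszul sign rule, put
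\[
\partial=d\otimes1+1\otimes\iota,\qquad H=h\otimes1+\sum_i\varphi_i\otimes\eta_i,\qquad \eta=1\otimes\eta_1 .
\]
Then $\partial^2=0$, $\partial\eta+\eta\partial=1$, and $\partial H+H\partial=(1-\sum_i\varphi_i)\otimes1+\sum_i\varphi_i\otimes1=1$.

\emph{Step 2: truncation.}
Choose $b\ge1$ so that each entry of $\partial$ and $H$ changes the degree of a monomial by at most $b$. For a large integer $L$, let $Y$ be the set of triples $(z,A,\xi)$ in which $\xi$ is a monomial in $x_1,\dots,x_r$ of degree less than $L$. We call the degree of $\xi$ the \emph{level} of the triple. The homological degree of the triple is $\deg z+|A|$. Let $\bar\partial,\bar H,\bar\eta$ be the $Y\times Y$ matrices over $K$ obtained by applying $\partial,H,\eta$ and deleting terms of level at least $L$.

The entries of $\partial$ are polynomials, so $\bar\partial^2=0$. Also $\bar\partial\bar\eta+\bar\eta\bar\partial=1$. The matrix $\Theta=1-\bar\partial\bar H-\bar H\bar\partial$ commutes with $\bar\partial$. Its columns of level less than $L-2b$ vanish, so its non-zero entries involve only levels at least $L-4b$. The matrix $H_1=\bar H+\bar\eta\Theta$ satisfies
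\[
\bar\partial H_1+H_1\bar\partial=(1-\Theta)+\Theta=1 .
\]
(If $r=0$, then $\xi=1$ and this step changes nothing.)

\emph{Step 3: grades.}
Let $\tau(j)=\min\{\ell,\max\{0,\epsilon(L-4b-j)/b\}\}$. Give a triple $(z,A,\xi)$ of level $j$ the grade
\[
\bigl(|z|+\tau(j)\one_A,\ |z|\bigr)\in\R^n\times\R^n .
\]
A change of level by at most $b$ changes $\tau$ by at most $\epsilon$. Hence $\bar\partial$ has displacement $\epsilon$, and the part of $\bar H$ coming from $h$ has displacement $1+\epsilon$. So does the part coming from $\varphi_i\otimes\eta_i$: adding $i$ to $A$ raises $u_i$ by at most $\ell$, while $\varphi_i$ raises $|z|_i$ by at most $1-\ell$. The matrix $\bar\eta\Theta$ involves only levels where $\tau=0$, and it raises $|z|$ by at most $\one$. Thus $H_1$ has displacement $1+\epsilon$.

\emph{Step 4: an involution.}
We use the standard isomorphism between the even and odd parts of a contractible complex. Put $H_2=H_1\bar\partial H_1$, which has displacement $2+3\epsilon$. From $\bar\partial H_1\bar\partial=\bar\partial$ we get $\bar\partial H_2+H_2\bar\partial=1$. Since $H_1^2$ commutes with $\bar\partial$, we also have $H_2^2=0$. Therefore $T=\bar\partial+H_2$ satisfies $T^2=1$, and it exchanges even and odd homological degrees.

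Now subtract from all coordinates of each grade the homological degree of the triple. This does not change defects. Afterwards $\bar\partial$ has displacement $1+\epsilon$ and $H_2$ has displacement $1+3\epsilon$. Finally, divide all grades by $1+3\epsilon$. Then $T$ has displacement $1$. Let $U$ be the even part of $Y$ if $\chi>0$ and the odd part if $\chi<0$, and let $U'=Y\setminus U$. This gives (i).

\emph{Step 5: counting.}
Let $\mu$ be the number of monomials of degree less than $L$, and let $\mu'$ be the number of these whose degree $j$ has $\tau(j)<\ell$. Triples with $A=\emptyset$ have defect $0$, and $U$ contains $|\chi|\mu$ more of them than $U'$ does. Of the other triples, at most $2^n|Z|\mu'$ have defect less than $\ell'$. If $r=0$, then $\mu=1$ and $\mu'=0$ for large $L$. If $r\ge1$, then $\mu$ grows like $L^r$ and $\mu'=O(L^{r-1})$. In both cases (ii) holds for large $L$.
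\end{proof}

\subsection{Proofs of the lower bounds}

Fix $n\ge2$ and $0<c<\kappa_n$. By Propositions~\ref{prop:exist} and~\ref{prop:matrices} we obtain $U$ and $U'$ with $\ell'>2c$. They have the following property:
\begin{equation}\label{eq:obstruction}
\text{every injection $U\to U'$ sends some element of defect $0$ to one of defect greater than $2c$.}
\end{equation}
It remains to realize the grades as intervals. Reading a point of $\R^{2n}$ as the two corners of a rectangle in $\R^n$ follows \cite{Bj21}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R(u,v)=\prod_i[u_i,v_i+L)$, with $L$ so large that none of the rectangles arising from $U$ and $U'$ is $2c$-trivial. Let $M$ and $N$ be the direct sums of the modules $K^{R(u,v)}$ over $U$ and $U'$ respectively. If $(u',v')\le(u,v)+1$, there is a standard morphism $K^{R(u,v)}\to K^{R(u',v')}(1)$. So the two matrices of Proposition~\ref{prop:matrices}(i) define morphisms $f\colon M\to N(1)$ and $g\colon N\to M(1)$. These form a $1$-interleaving, because the matrices are inverse to each other and standard morphisms compose to standard morphisms.

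A matching of any of the three kinds in the theorem must match every rectangle coming from $U$. By \eqref{eq:obstruction}, it pairs a cube $Q$ of side $L$, coming from $U$, with a rectangle $R$ whose $i$th side is shorter than $L-2c$ for some $i$.

In (i), $Q$ overlaps $R$ above. So $R_i$ begins no later than $Q_i$, and therefore ends more than $2c$ earlier. Then $Q\setminus R$ contains a rectangle with all sides longer than $2c$, and the kernel is not $2c$-trivial. In (ii), $R$ overlaps $Q$ above. So $R_i$ ends no earlier than $Q_i$, and therefore begins more than $2c$ later. Again $Q\setminus R$, which now belongs to the cokernel, is not $2c$-trivial. In (iii), both morphisms of a $c$-interleaving between $K^Q$ and $K^R$ are non-zero, since $Q$ is not $2c$-trivial. By Lemma~\ref{lem:rect}, corresponding endpoints of $Q_i$ and $R_i$ differ by at most $c$. Their lengths then differ by at most $2c$, a contradiction.
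\end{proof}

The next proof uses a convex variant of the staircases with which Bjerkevik, Botnan and Kerber \cite{BBK} encode matrix constraints in two parameters.

\begin{proof}[Proof of Theorem~\ref{thm:upsets}]
Choose $n\ge2$ with $\kappa_n>c$, and take $U$ and $U'$ as above. Fix distinct numbers $\lambda_1,\dots,\lambda_{2n}\in(-1,1)$. For $w\in\R^{2n}$ put
\[
g_w(s)=\max_j\bigl(\lambda_js-\tfrac12L\lambda_j^2+w_j\bigr),\qquad I_w=\{(y+s,y-s)\mid y\ge g_w(s)\}\subseteq\R^2 .
\]
The function $g_w$ is convex and $1$-Lipschitz, so $I_w$ is a convex upset. At $s=L\lambda_i$, the $j$th term of the maximum is $\frac12L\lambda_i^2-\frac12L(\lambda_i-\lambda_j)^2+w_j$. For large $L$ we therefore have $g_w(L\lambda_i)=\frac12L\lambda_i^2+w_i$ for all $i$ and all of the finitely many grades $w$ of $U$ and $U'$. For such grades,
\[
I_w\subseteq I_{w'}(\delta)\iff g_{w'}\le g_w+\delta\iff w'\le w+\delta .
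\]
Let $M$ and $N$ be the direct sums of the modules $K^{I_w}$ over $U$ and $U'$. With inclusions in place of standard morphisms, the two matrices again define a $1$-interleaving.

A non-empty upset is never $2c$-trivial, and a non-zero morphism between upset modules forces an inclusion of their supports. So a $c$-matching would be a bijection $U\to U'$ that changes each coordinate by at most $c$. It would change defects by at most $2c$, contrary to \eqref{eq:obstruction}.
\end{proof}

\begin{remark}
The same argument with the upsets $\{t\in\R^{2n}\mid t\ge w\}$ gives the lower bound $\kappa_n$ for the stability constant of finitely generated free modules in $2n$ parameters.
\end{remark}

\section{Constructing $(n,\ell)$-complexes}\label{sec:construction}

In this section we prove Proposition~\ref{prop:exist}. The first construction is elementary and works over any field; it already suffices for Theorem~\ref{thm:upsets}. The second gives linear growth in positive characteristic.

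\subsection{A construction over any field}

Our starting point is a form of the fact that commutators are sums of four square-zero operators \cite{WW}.

\begin{example}[A $(4,2)$-complex]\label{ex:four}
In $\A_1$ let $y=-2\,\frac{\mathrm d}{\mathrm dx}$, so that $yx-xy=-2$. Let $Z$ consist of four elements of degree $0$ with grades $-\one_1,\dots,-\one_4$, and two elements of degree $1$ with grade $0$. Put
\[
d=\begin{pmatrix}1&0\\0&1\\1&1\\1&x\end{pmatrix},\qquad
h=\begin{pmatrix}1&(1-xy)(1-x)&xy-1&1-xy\\ xy-y-2&1&2-xy&y\end{pmatrix}.
\]
These have displacements $0$ and $\one$. Multiplying out shows that $hd$ is the $2\times2$ identity matrix and that every diagonal entry of $dh$ is $1$. Let $\varphi_i$ be zero in degree $1$. In degree $0$, let it be the matrix obtained from $1-dh$ by setting all rows but the $i$th to zero. It commutes with $d$ because $(1-dh)d=0$. It has displacement $\one-2\one_i$ because its diagonal is zero and $\one_j-\one_i\le\one-2\one_i$ for $j\ne i$. The homotopy relation holds by construction, and $\chi=2$.
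\end{example}

\begin{lemma}[Composition]\label{lem:compose}
If there are an $(n,\ell)$-complex and an $(n',\ell')$-complex, then there is an $(nn',\ell\ell')$-complex.
\end{lemma}

\begin{proof}
Take the tensor product of the first complex with $n$ copies of the second, using separate Weyl variables for each factor. Its Euler characteristic is $\chi(\chi')^n\ne0$. Index the coordinates of $\R^{nn'}$ by pairs $(i,j)$, and let the grade of $z\otimes z_1\otimes\dots\otimes z_n$ have $(i,j)$-coordinate $|z|_i+\ell|z_i|_j$. The differential has displacement $0$. Let $h'^{(i)}$ and $\varphi_j'^{(i)}$ denote the operators $h'$ and $\varphi'_j$ acting on the $i$th copy, with Koszul signs, and put
\[
\hat h=h+\sum_i\varphi_i\,h'^{(i)},\qquad \hat\varphi_{(i,j)}=\varphi_i\,\varphi_j'^{(i)} .
\]
The $\hat\varphi_{(i,j)}$ are chain maps, and the anticommutator of $\hat h$ with the differential is
\[
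1-\sum_i\varphi_i+\sum_i\varphi_i\Bigl(1-\sum_j\varphi_j'^{(i)}\Bigr)=1-\sum_{i,j}\hat\varphi_{(i,j)} .
\]
The operators $\varphi_ih'^{(i)}$ and $\hat\varphi_{(i,j)}$ raise a coordinate with first index $i$ by at most $(1-\ell)+\ell=1$, and any other coordinate by at most $1$. Moreover, $\hat\varphi_{(i,j)}$ raises the coordinate $(i,j)$ by at most $(1-\ell)+\ell(1-\ell')=1-\ell\ell'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist} in characteristic zero]
A single generator with $d=h=0$ and $\varphi_1=1$ is a $(1,1)$-complex. By Example~\ref{ex:four} and Lemma~\ref{lem:compose}, there is a $(4^k,2^k)$-complex for every $k\ge0$. Take $k=\lfloor\log_4n\rfloor$, and add $n-4^k$ coordinates in which all grades are zero and for which $\varphi_i=0$. This gives an $(n,2^k)$-complex, and $2^k>\sqrt n/2>2c$.
\end{proof}

\subsection{Complexes from filtered vector spaces}

A \emph{filtration} of a finite dimensional space $V$ is an increasing family of subspaces $(V_t)_{t\in\Z}$ with $V_t=0$ for small $t$ and $V_t=V$ for large $t$. The next proof uses the Rees module of several filtrations, which is familiar from Klyachko's description of toric vector bundles \cite{Kl}.

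\begin{lemma}\label{lem:rees}
Let $b$ and $m$ be positive integers. Let $V\ne0$ be a finite dimensional $K$-vector space with filtrations $V^1,\dots,V^n$ and endomorphisms $\psi_1,\dots,\psi_n$ such that
\begin{equation}\label{eq:filtered}
\sum_i\psi_i=\id_V,\qquad \psi_i(V^j_t)\subseteq V^j_{t+b},\qquad \psi_i(V^i_t)\subseteq V^i_{t+b-m}
\end{equation}
for all $i,j,t$. Then there is an $(n,m/b)$-complex with $r=0$.
\end{lemma}

\begin{proof}
Let $\tilde V=\bigoplus_{t\in\Z^n}\bigl(V^1_{t_1}\cap\dots\cap V^n_{t_n}\bigr)$. This is a $\Z^n$-graded module over $K[y_1,\dots,y_n]$, with the variables acting by inclusions. It lies between two free modules of rank $\dim V$, so it is finitely generated and has that rank. By Hilbert's syzygy theorem it has a finite resolution $(F,d)$ by finitely generated graded free modules, and the Euler characteristic of $F$ is $\dim V\ne0$.

Each $\psi_i$ induces an endomorphism of $\tilde V$ of multidegree $b\one-m\one_i$. Lift it to a chain map $\varphi_i$ of $F$ of the same multidegree. The chain map $(y_1\cdots y_n)^b-\sum_iy_i^m\varphi_i$ induces zero on $\tilde V$. Hence it equals $dh+hd$ for some $h$ of multidegree $b\one$.

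Let $Z$ be a homogeneous basis of $F$, weighted by multidegree. In a map of multidegree $v$, the entry at $(z',z)$ is a scalar multiple of the monomial with exponent $|z|+v-|z'|$, so the map has displacement $v$. Now set every $y_i$ equal to $1$ and divide all grades by $b$.
\end{proof}

For example, in characteristic $2$ the identity matrix is the sum of the three square-zero matrices
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
Filtering $K^2$ by their kernels gives \eqref{eq:filtered} with $n=3$, $m=2$ and $b=1$. We now generalize this example.

\subsection{A construction in positive characteristic}

Let $\F$ be the algebraic closure of $\F_p$. The following lemma is the main step in Haboush's proof that reductive groups are geometrically reductive \cite{Ha,De}. Since it is not always stated separately, we recall his argument.

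\begin{lemma}[Haboush]\label{lem:haboush}
Let $G=\SL_e(\F)$, let $W$ be a finite dimensional rational $G$-module, and let $\theta\in W$ be a non-zero invariant vector. There are a finite dimensional rational $G$-module $V\ne0$ and a $G$-linear map $\Phi\colon W\to\End(V)$ with $\Phi(\theta)=\id_V$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus, and let $\lambda$ be a $T$-invariant functional on $W$ with $\lambda(\theta)=1$. Sending $w$ to the function $gT\mapsto\lambda(g^{-1}w)$ gives a $G$-linear map $W\to\F[G/T]$ that takes $\theta$ to $1$.

Let $X$ be the flag variety, and let $\mathcal L$ be the ample line bundle on $X$ belonging to the sum of the fundamental weights. Then $G/T$ is the open subset of $X\times X$ consisting of pairs of opposite flags. This is the non-vanishing locus of an invariant section $s$ of $\mathcal L\boxtimes\mathcal L$. For a large power $q$ of $p$, multiplication by $s^{q-1}$ therefore carries the image of $W$ into $V\otimes V$, where $V=H^0(X,\mathcal L^{q-1})$. This $V$ is a Steinberg module, and so it is simple and self-dual \cite[II.3.18--19]{Ja}. Thus $V\otimes V\cong\End(V)$. By Schur's lemma, the non-zero invariant $s^{q-1}$ is a multiple of $\id_V$, and we rescale.
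\end{proof}

It therefore suffices to write an invariant vector, in any representation, as a sum of vectors with suitable weights.

\begin{proposition}\label{prop:charp}
Let $\operatorname{char}K=p>0$, let $n\ge2$, let $m>1$ be a power of $p$, and let $b=\lceil(2m-1)/n\rceil$. Then there is an $(n,m/b)$-complex.
\end{proposition}

\begin{proof}
Let $\nu=2m-1$, and let $E$ be the quotient of $\F^\nu$ by the line spanned by $(1,\dots,1)$. Put $e=\dim E$ and $G=\SL(E)$. The images $v_1,\dots,v_\nu\in E$ of the unit vectors sum to zero. Let $S$ be the space of homogeneous polynomial functions of degree $m$ on $E$. Since $m$ is a power of $p$ and $\F$ is perfect, the $m$th powers of linear forms make up a submodule $S_0\subseteq S$. Put $Q=S/S_0$.

\emph{Step 1: an element of $Q$.}
Let $\sigma_j$ be the $j$th elementary symmetric polynomial in the coordinates $t_1,\dots,t_\nu$ of $\F^\nu$. Since $\nu-m=m-1$,
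\[
\sigma_m(t_1+u,\dots,t_\nu+u)=\sum_{j=0}^m\binom{m-1+j}{j}u^j\sigma_{m-j}(t)=\sigma_m(t)+u^m .
\]
The second equality holds because these binomial coefficients are the coefficients of the power series $(1-X)^{-m}=(1-X^m)^{-1}$. Hence, for each index $l$, the polynomial
\[
\beta_l=\sigma_m(t)-t_l^m
\]
is invariant under translation by multiples of $(1,\dots,1)$, and so belongs to $S$. We have $\beta_l-\beta_{l'}=(t_{l'}-t_l)^m\in S_0$. Thus all the $\beta_l$ have the same image $\beta\in Q$.

\emph{Step 2: an invariant vector.}
Regard $\End(Q)$ as the submodule of $\Hom(S,Q)=S^*\otimes Q$ consisting of the maps that vanish on $S_0$. Let $W$ be the quotient of $\Hom(S,Q)$ by the submodule of trace-zero endomorphisms of $Q$. The image of $\End(Q)$ in $W$ is a line on which $G$ acts trivially. Let $\ev_k\in S^*$ be evaluation at $v_k$, and let $w_k=\ev_k\otimes\beta$. For every linear form $\xi$ on $E$,
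\[
\sum_k\xi(v_k)^m=\Bigl(\sum_k\xi(v_k)\Bigr)^m=0 .
\]
So $\sum_kw_k$ lies in $\End(Q)$. Its trace is $\sum_k\beta_l(v_k)=-1$, because $\sigma_m$ vanishes on unit vectors. Its image $\theta\in W$ is therefore non-zero and invariant. Take $V$ and $\Phi$ from Lemma~\ref{lem:haboush}, and write $w_k$ also for the image of $w_k$ in $W$. Partition $\{1,\dots,\nu\}$ into sets $B_1,\dots,B_n$ of size at most $b$, and put
\[
\psi_i=\sum_{k\in B_i}\Phi(w_k).
\]
Then $\sum_i\psi_i=\Phi(\theta)=\id_V$.

\emph{Step 3: the filtrations.}
Fix $i$. Since $b\le m<\nu$, we can choose $l\notin B_i$. The vectors $v_k$ with $k\ne l$ form a basis of $E$. In the dual coordinates, $\beta_l$ is the $m$th elementary symmetric polynomial, which has degree at most one in each variable.

Let $\lambda\in\F^\times$ act on $E$ by multiplying $v_k$ by $\lambda^{-1}$ for $k\in B_i$ and fixing the other basis vectors. The weight of a monomial is then its degree in the variables indexed by $B_i$. So $\beta$ is a sum of vectors of weight at most $b$. All weights of $S^*$ are at most $0$, and $\ev_k$ has weight $-m$ if $k\in B_i$. Consequently every $w_k$ is a sum of vectors of weight at most $b$, and of weight at most $b-m$ if $k\in B_i$.

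Raise this action to the power $e$ and multiply it by the scalar $\lambda^{|B_i|}$. The result is a one-parameter subgroup of $G$. Scalars act trivially on $\Hom(S,Q)$, so its weights there are $e$ times those just computed. Let $V^i_t$ be the sum of its weight spaces in $V$ of weight at most $t$. Since $\Phi$ preserves weights, \eqref{eq:filtered} holds over $\F$, with $eb$ and $em$ in place of $b$ and $m$.

\emph{Step 4: change of field.}
In a basis of $V$, the finitely many subspaces $V^i_t$ and the maps $\psi_i$ are all defined over a finite subfield of $\F$. Restrict scalars from that subfield to $\F_p$, and then extend them to $K$. This preserves \eqref{eq:filtered}, so Lemma~\ref{lem:rees} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist} in positive characteristic]
As $m$ runs through the powers of $p$, the ratio $m/\lceil(2m-1)/n\rceil$ tends to $n/2>2c$. Now apply Proposition~\ref{prop:charp}.
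\end{proof}

\section{Discussion}\label{sec:discussion}

We have seen that the passage from modules to barcodes still controls kernels and cokernels for rectangles in $\R^n$, but only up to a factor that grows with $n$. For convex intervals or upsets in the plane, no factor suffices for algebraic stability. Three quantitative questions remain open.

First, in positive characteristic we have determined the order of growth but not the exact constant. Our bounds differ by a factor of $4$ in parts (i) and (ii) of Theorem~\ref{thm:IMT}, and by a factor of less than $8$ in part (iii) and in algebraic stability.

Second, in characteristic zero the best constant lies between $\sqrt n/4$ and $2n-1$, and we do not know its order. A linear lower bound would follow from $(n,\ell)$-complexes with $\ell$ proportional to $n$. By Remark~\ref{rem:trace}, these would need $r\ge1$.

Third, our examples have very many summands. For upset-decomposable modules, the results of \cite{Bj23} give a factor linear in the number of summands. Theorem~\ref{thm:upsets} shows that the best such factor is unbounded, and it would be useful to know how quickly it grows.

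\end{document}
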